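# A scalar proof of the two-cut asymptotics in the complex cubic ensemble of random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barhoumi, Bleher, Deaño, and Yattselev found the strong asymptotics of the orthogonal polynomials of the complex cubic ensemble in its two-cut phase region. We give a shorter proof that uses no matrix Riemann–Hilbert problem and no singular integral equation. It rests on the fact that an elliptic function with at most one simple pole is constant. The proof covers all large degrees and also yields the recurrence coefficients. The geometry of the two cuts is derived anew.

## 1. Introduction

This paper returns to the cubic ensemble studied by Bleher and Deaño [4], by Bleher, Deaño, and Yattselev [5], and by Barhoumi, Bleher, Deaño, and Yattselev [1]. Its partition function is
$$
Z_N(t)=\int_\Gamma\cdots\int_\Gamma\prod_{j<k}(z_j-z_k)^2\prod_{j=1}^Ne^{-NV(z_j)}\,dz_j,\qquad V(z)=-\frac{z^3}3+tz,
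$$
where $t\in\mathbb C$ and $\Gamma$ runs from $e^{\pi i}\infty$ to $e^{\pi i/3}\infty$. The associated orthogonal polynomial $P_n(z;t,N)$ is the monic polynomial of least degree with
$$
\int_\Gamma z^kP_n(z;t,N)e^{-NV(z)}dz=0,\qquad 0\le k<n. \tag{1.1}
$$
By linear algebra, it exists and has degree at most $n$.

In [5] the $t$-plane was divided into two regions, and the one-cut region was analyzed. The main theorem of [1], Theorem 4.1 there, gives the strong asymptotics of $P_n$ in the other region. It is proved by the matrix steepest descent method of [6], which is also the tool for general complex potentials in [3]. That method requires a chain of matrix transformations, a global and four local matrix parametrices, and the solvability theory of small-norm Riemann–Hilbert problems.

Here no existence problem has to be solved. We glue $P_n$ and its function of the second kind into one scalar function on a torus. The gluing errors are $O(1/n)$ relative to the size of the function itself, and Liouville's theorem then identifies the function up to the same error.

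Several ingredients are borrowed. Treating the polynomial and its function of the second kind as one unknown on a Riemann surface goes back to Nuttall [11] and Suetin [14], who considered fixed weights. Lenses and Airy functions come from the steepest descent method. Matrix $\bar\partial$-problems for orthogonal polynomials were used by McLaughlin and Miller [10], and Piorkowski [12] showed that an a priori bound can replace local parametrices. The integral in Lemma 5.1 is the gradient of a regularized area, the functional with which Eynard and Oukassi [7] construct Boutroux curves. Real analyticity of the endpoints for other polynomial potentials is treated in [2].

Besides classical facts, we assume only Theorems 2.1 and 3.1 below, which are also the starting point of [1]. No result proved in [1] is used. The paper is arranged as follows.

- Sections 2 and 3 describe the S-curves and the phase diagram.
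- Section 4 states the asymptotic formulae.
- Section 5 establishes the two-cut geometry.
- Sections 6 and 7 prove the main theorem, and Section 8 treats the recurrence coefficients.

## 2. Equilibrium Measures and S-Property

Let $\mathcal T$ be the class of piecewise smooth Jordan arcs that come from infinity in a closed subsector of $|\arg z-\pi|<\pi/6$ and return to it in a closed subsector of $|\arg z-\pi/3|<\pi/6$. Write $U^\mu(z)=-\int\log|z-s|\,d\mu(s)$.

The *equilibrium measure* of $\Gamma\in\mathcal T$ is the unique probability measure $\mu$ on $\Gamma$ for which $2U^\mu+\operatorname{Re}V$ equals a constant $\ell$ on $\operatorname{supp}\mu$ and is at least $\ell$ on $\Gamma$. We call $\Gamma$ an *S-curve* if $\operatorname{supp}\mu$ is a finite union of analytic arcs on which the two normal derivatives of $2U^\mu+\operatorname{Re}V$ agree. Subscripts $+$ and $-$ denote traces from the left and from the right.

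**Theorem 2.1** ([9, Theorems 2.3 and 2.4]). *For each $t$ there is an S-curve $\Gamma_t\in\mathcal T$, and all S-curves in $\mathcal T$ have the same equilibrium measure $\mu_t$. The function*
$$
w(z)=-\frac{V'(z)}2+\int\frac{d\mu_t(s)}{z-s}=\frac{z^2-t}2+\frac1z+O(z^{-2}) \tag{2.1}
$$
*is a square root of a polynomial $Q(z;t)=\frac14(z^2-t)^2+z+K(t)$. The support $J$ of $\mu_t$ is a finite union of trajectories of $-Q\,dz^2$ joining zeros of $Q$, and $d\mu_t=-w_+dz/(\pi i)$.*

In [9] the curve maximizes the equilibrium energy among connected unions of arcs. Passing to a subset cannot lower this energy, so the curve may be taken to be a Jordan arc. The uniqueness rests on [8].

For any $e\in J$, put
$$
\mathcal U(z)=\ell-\operatorname{Re}V(z)-2U^{\mu_t}(z)=2\operatorname{Re}\int_e^zw\,ds .
$$
This function is subharmonic, harmonic off $J$, zero on $J$, and nonpositive on $\Gamma_t$. Since $w_+=-w_-$, it has the same sign on both sides of each open arc of $J$. By subharmonicity that sign is positive.

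## 3. Structure of $\Gamma_t$

Comparing coefficients shows that $\frac14(z^2-t)^2+z+K$ has a multiple zero $-x$ exactly when it equals
$$
Q_x(z)=\tfrac14(z+x)^2\big((z-x)^2+2/x\big),\qquad t=t(x):=x^2-1/x .
$$
The polynomial $Q_x$ determines $x$. Let $a,b$ be the zeros of its last factor.

We recall the phase diagram from [5, Section 3]. The critical graph $\mathcal C$ of $-(1+1/s)^3ds^2$ consists of the segment $[-1,0)$, a loop from $-1$ around it, and two arcs from $-1$ to $\pm i\infty$, one in each half-plane. Let $\Delta=\{x:2x^3\in\mathcal C\}$.

Let $\Omega$ be the domain that contains the far part of the ray $\arg x=2\pi/3$ and is bounded by the three arcs of $\Delta$ that successively join
$$
e^{\pi i/6}\infty,\qquad e^{\pi i/3}2^{-1/3},\qquad -2^{-1/3},\qquad e^{7\pi i/6}\infty .
$$
The images of these arcs under $t(x)$ are called $C^a_{\rm birth}$, $C_{\rm split}$, and $C^b_{\rm birth}$. They bound $O_{\text{one-cut}}=t(\Omega)$. Finally, $O_{\text{two-cut}}=\mathbb C\setminus\overline{O}_{\text{one-cut}}$.

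**Theorem 3.1** (part of [5, Theorem 3.2]). *If $x\in\overline\Omega$, then $Q(\cdot\,;t(x))=Q_x$ and $J$ is an arc from $a$ to $b$. If $x\in\partial\Omega$, orthogonal trajectories join $a$ to $e^{\pi i}\infty$ and $b$ to $e^{\pi i/3}\infty$, with two exceptions. On $C^a_{\rm birth}$ the point $a$, and on $C^b_{\rm birth}$ the point $b$, is joined to $e^{-\pi i/3}\infty$ instead. In these two cases $J$ is a single trajectory.*

The next statement is Theorem 3.2 of [1]. We prove it in Section 5. Only part (i) is needed for the asymptotics.

**Theorem 3.2.** *Let $t\in O_{\text{two-cut}}$.*

*(i) $Q$ has four simple zeros $a_1,b_1,a_2,b_2$, and $J=J_1\cup J_2$, where $J_i$ is a trajectory from $a_i$ to $b_i$. Orthogonal trajectories lying in $\{\mathcal U<0\}$ join $a_1$ to $e^{\pi i}\infty$, both $b_1$ and $a_2$ to $e^{-\pi i/3}\infty$, and $b_2$ to $e^{\pi i/3}\infty$.*

*(ii) Each endpoint $e(t)$ is real analytic in $\operatorname{Re}t$ and $\operatorname{Im}t$, and $\partial e/\partial\bar t$ vanishes nowhere. As $t\to t(x)$ with $x\in\partial\Omega$, we have $Q\to Q_x$. The endpoints tending to $-x$ are $a_1,b_1$ on $C^a_{\rm birth}$; $b_1,a_2$ on $C_{\rm split}$; and $a_2,b_2$ on $C^b_{\rm birth}$. At a corner they are the three listed for the two adjacent arcs.*

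In [1] the limits on the birth arcs are printed as $a$ and $b$. These are simple zeros, so the double zero must be meant.

## 4. Main Results

Fix $t\in O_{\text{two-cut}}$ and a sequence $N=N_n$ with $|n-N_n|\le N_*$. Let $I$ be a smooth arc from $b_1$ to $a_2$ through $\{\mathcal U<0\}$, and put $\Sigma=J_1\cup I\cup J_2$. Extend $\Sigma$ through $\{\mathcal U<0\}$ to a contour $\Gamma\in\mathcal T$ that eventually follows the rays $\arg z=\pi$ and $\arg z=\pi/3$. Near each endpoint, let $\Gamma\setminus J$ follow the orthogonal trajectory. Write $J^\circ$ for $J$ without its endpoints.

We use the constants and functions of [1]. Set
$$
\omega=\mu_t(J_1),\quad \tau=-\frac1{\pi i}\int_Iw\,ds,\quad d_0=\int_I\frac{ds}w,\quad \varsigma=\frac{2t}{3d_0},\quad \mathsf B=-\frac1{d_0}\int_{J_1}\frac{ds}{w_+}.
$$
Here $\tau$ is real because $\mathcal U(b_1)=\mathcal U(a_2)$. Classically, $d_0\neq0$ and $\operatorname{Im}\mathsf B>0$. Off $\Sigma$, define
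$$
\mathcal Q(z)=\int_{b_2}^zw\,ds,\qquad \mathfrak a(z)=-\frac1{2d_0}\int_{b_2}^z\frac{ds}w,\qquad \lambda(z)=w(z)\left(\frac z3+\varsigma\int_I\frac{ds}{(s-z)w(s)}\right).
$$
The function $\mathcal Q$ is defined modulo $2\pi i$. By (2.1) there is a constant $\ell_*$ with $e^{\mathcal Q+(V-\ell_*)/2}=z+O(1)$ at infinity. The choice of $\varsigma$ gives $\lambda=-V/2+O(1)$ there. Hence the Szegő function $\mathcal D=e^{\lambda+V/2}$ is holomorphic and zero-free in $\overline{\mathbb C}\setminus\Sigma$. Put $D=\mathcal D/\mathcal D(\infty)$ and, off $J$,
$$
\kappa(z)=\left(\frac{(z-b_1)(z-b_2)}{(z-a_1)(z-a_2)}\right)^{1/4},\quad\kappa(\infty)=1,\qquad A=\frac{\kappa+\kappa^{-1}}2 .
$$
Let $S_k=b_1^k+b_2^k-a_1^k-a_2^k$. The zeros of $Q$ sum to zero and $Q$ is not even, so $S_1\ne0$.

Let $\mathfrak S$ be the Riemann surface of $Q^{1/2}$. Its points $z^{(0)},z^{(1)}$ over $z\notin J$ carry the values $w(z),-w(z)$, and $\mathbf z\mapsto\mathbf z^*$ exchanges them. Extend $\mathcal Q,\mathfrak a,\lambda$, and $\rho:=\kappa^2$ from sheet $0$ to sheet $1$ by a change of sign. Then $\mathfrak a$ identifies $\mathfrak S$ with $\mathbb C/\Lambda$, where $\Lambda=\mathbb Z+\mathsf B\mathbb Z$.

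The function $\rho$ is meromorphic on $\mathfrak S$, with simple poles at $a_1,a_2$. So $1+\rho$ has two zeros: $\infty^{(1)}$ and a point $\mathbf p$ over $(b_1b_2-a_1a_2)/S_1$. Let $v_{\mathbf p}\in\mathbb C$ represent $\mathbf p$. With $\theta(v)=\sum_ke^{\pi i\mathsf Bk^2+2\pi ikv}$ and braces denoting fractional parts, put
$$
T_n(v)=e^{-2\pi i\{n\tau\}v}\,\frac{\theta\big(v-v_n-\frac{1+\mathsf B}2\big)}{\theta\big(v-v_{\mathbf p}-\frac{1+\mathsf B}2\big)},\qquad v_n=v_{\mathbf p}+(n-N)\varsigma+\{n\omega\}+\mathsf B\{n\tau\}. \tag{4.1}
$$
Define
$$
\Theta_n(z)=T_n(\mathfrak a(z)),\qquad \vartheta_n(z)=\frac{\Theta_n(z)}{\Theta_n(\infty)},\qquad \vartheta_n^*(z)=\frac{T_n(-\mathfrak a(z))}{\Theta_n(\infty)} .
$$
Let $\mathbb N(t,\varepsilon)$ be the set of $n$ for which $\Theta_n$ has no zero in $1/\varepsilon\le|z|\le\infty$. In [1] other integers are subtracted from $n\omega$ and $n\tau$. This changes $\Theta_n$ by a constant factor, so $\vartheta_n$, $\vartheta_n^*$, and $\mathbb N(t,\varepsilon)$ are the same as there.

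**Theorem 4.1.** *Let $X\subset\overline{\mathbb C}\setminus J$ and $X'\subset J^\circ$ be compact, and write $P_n=P_n(\cdot\,;t,N_n)$.*

*(a) Put $\Psi_n=A\Theta_n\mathcal D^{N-n}$. For every large $n$ there is $c_n\ne0$ such that, uniformly,*
$$
c_n^{-1}P_ne^{-nV/2}=\begin{cases}\big(\Psi_n+O(n^{-1})\big)e^{n\mathcal Q}&\text{on }X,\\[2pt] \Psi_{n+}e^{n\mathcal Q_+}+\Psi_{n-}e^{n\mathcal Q_-}+O(n^{-1})&\text{on }X'.\end{cases}
$$

*(b) For all large $n\in\mathbb N(t,\varepsilon)$ we have $\deg P_n=n$ and, uniformly,*
$$
P_ne^{-n(V-\ell_*)/2}=\begin{cases}\big(A\vartheta_nD^{N-n}+O_\varepsilon(n^{-1})\big)e^{n\mathcal Q}&\text{on }X,\\[2pt] (A\vartheta_nD^{N-n})_+e^{n\mathcal Q_+}+(A\vartheta_nD^{N-n})_-e^{n\mathcal Q_-}+O_\varepsilon(n^{-1})&\text{on }X'.\end{cases}
$$

On $I$ either trace may be used. Part (b) is Theorem 4.1 of [1]. Part (a) shows that the restriction to $\mathbb N(t,\varepsilon)$ is caused only by the monic normalization.

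For a fixed $N$, let $h_n=\int_\Gamma P_n^2e^{-NV}dz$. The recurrence coefficients are $\beta_n=h_n^{-1}\int_\Gamma zP_n^2e^{-NV}dz$ and $\gamma_n^2=h_n/h_{n-1}$. As in [1], $1/h_{n-1}$ is read as $0$ if $\deg P_{n-1}<n-1$.

Let $\widetilde T_n$ be given by (4.1) with $-v_{\mathbf p}$ in place of $v_{\mathbf p}$ throughout. Put $\widetilde\vartheta_n(\infty)=\widetilde T_n(\mathfrak a(\infty))/\widetilde T_n(-\mathfrak a(\infty))$ and $g_n=e^{n\ell_*/2}\mathcal D(\infty)^{N-n}$.

**Theorem 4.2.** *For large $n\in\mathbb N(t,\varepsilon)$,*
$$
g_n^2h_n=\frac\pi2S_1\vartheta_n^*(\infty)+O_\varepsilon(n^{-1}),\qquad \gamma_n^2=\frac{S_1^2}{16}\vartheta_n^*(\infty)\widetilde\vartheta_n(\infty)+O_\varepsilon(n^{-1}),
$$
$$
\beta_n=\frac{\frac{S_2}{2S_1}\vartheta_n^*(\infty)+\frac d{dz}(\vartheta_n\vartheta_n^*)(1/z)\big|_{z=0}+O_\varepsilon(n^{-1})}{\vartheta_n^*(\infty)+O_\varepsilon(n^{-1})}.
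$$

This is Theorem 4.2 of [1], with the error for $h_n$ measured on the scale $e^{-n\ell_*}$ of its main term.

## 5. S-curves

In this section we prove Theorem 3.2. Basic facts on trajectories can be found in [13].

### 5.1. The Boutroux condition

Call $Q=\frac14(z^2-t)^2+z+K$ *balanced* if $\int Q^{1/2}dz$ is purely imaginary along every path that begins and ends at zeros of $Q$.

**Lemma 5.1.** *For each $t$, at most one $K$ makes $Q$ balanced. This $K$ depends continuously on $t$ on the set where it exists.*

*Proof.* As $z\to\infty$,
$$
\bar Q/|Q|=(\bar z/z)^2\big(1+t/z^2-\bar t/\bar z^2+O(|z|^{-3})\big),
$$
locally uniformly in $(K,t)$. The explicit terms have mean zero on circles about the origin. Hence
$$
\mathcal I(K,t)=\frac{2\pi t}3+\lim_{R\to\infty}\iint_{|z|<R}\frac{\bar Q}{|Q|}\,d^2z
$$
exists and is continuous. For $K_1\ne K_2$ we have $K_1-K_2=Q_1-Q_2$, and so
$$
\operatorname{Re}\big[(K_1-K_2)(\mathcal I(K_1,t)-\mathcal I(K_2,t))\big]=\iint(|Q_1|+|Q_2|)\Big(1-\cos\arg\frac{Q_1}{Q_2}\Big)d^2z>0. \tag{5.1}
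$$

Suppose $Q$ is balanced, and let $e$ be a zero. Then $\varphi=Q^{-1/2}\operatorname{Re}\int_e^zQ^{1/2}ds$ is single-valued and locally bounded, and $2\bar\partial\varphi=\bar Q/|Q|$. At infinity,
$$
\varphi=\Big(\frac2{z^2}+\frac{2t}{z^4}+O(z^{-5})\Big)\Big(\operatorname{Re}\Big(\frac{z^3}6-\frac{tz}2\Big)+O(\log|z|)\Big).
$$
Thus $\oint_{|z|=R}\varphi\,dz\to-2\pi it/3$, and Green's formula gives $\mathcal I(K,t)=0$. Uniqueness now follows from (5.1).

Let $(K_0,t_0)$ be balanced and $\delta>0$. On the circle $|K-K_0|=\delta$ we have $\operatorname{Re}[(K-K_0)\mathcal I(K,t)]>0$ for $t=t_0$, and hence for $t$ near $t_0$. By (5.1) this inequality persists outward along rays from $K_0$. So any zero of $\mathcal I(\cdot,t)$ lies within $\delta$ of $K_0$. ∎

Now consider $Q_x$. With $q=\sqrt{(z-x)^2+2/x}$,
$$
W(z;x):=\int_a^zQ_x^{1/2}ds=\frac{q^3}6+\frac{x(z-x)q}2+\log\frac{z-x+q}{a-x}.
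$$
The function $|\operatorname{Re}W|$ is single-valued and vanishes at $a$ and $b$. Differentiating in both variables, with $t=t(x)$, gives
$$
dW=\frac q2\big((z+x)\,dz-dt\big). \tag{5.2}
$$
At $z=-x$ this reads $(dW)^2=\frac19(1+1/s)^3ds^2$, where $s=2x^3$. Therefore
$$
|\operatorname{Re}W(-x;x)|=\frac13\Big|\operatorname{Re}\int_{-1}^{2x^3}(1+1/s)^{3/2}ds\Big| .
$$
The right side vanishes when $2x^3\in\mathcal C$. It vanishes nowhere else, because all three complementary domains of $\mathcal C$ are half-plane domains: the pole of order three at $0$ requires one, and the pole of order four at $\infty$ requires two. Consequently,
$$
Q_x\text{ is balanced}\iff \operatorname{Re}W(-x;x)=0\iff x\in\Delta. \tag{5.3}
$$

### 5.2. The zeros are simple

Suppose $Q(\cdot\,;t)=Q_x$. We show that $t\in\overline O_{\text{one-cut}}$. Since $t(x)\sim x^2$ at infinity, $O_{\text{one-cut}}$ contains all large $t$ outside any sector about $\arg t=\pi/3$.

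*Case 1: $x\in\Delta$.* We may assume $x\notin\partial\Omega$. By (5.3) and Lemma 5.1, the map $t(\cdot)$ is injective on $\Delta$. So the image of a component of $\Delta\setminus\partial\Omega$ misses $\partial O_{\text{one-cut}}=t(\partial\Omega)$. Each component either lies in $\Omega$ or contains a segment ending at $0$, along which $t^3\to+\infty$. Its image thus meets $O_{\text{one-cut}}$, and therefore lies in it.

*Case 2: $x\notin\Delta$.* Let $G$ be the component of $\mathbb C\setminus(\Delta\cup\{0\})$ containing $x$. We claim that $Q(\cdot\,;t(x'))=Q_{x'}$ for all $x'\in G$.

By (5.3), the set $Z_x=\{\operatorname{Re}W(\cdot\,;x)=0\}=\{\mathcal U=0\}$ misses $-x$. So $J$ is an arc from $a$ to $b$. Join $x$ to $x'$ by a smooth path $x(\sigma)$ in $G$. Consider the equation
$$
\dot z=\frac{\dot t}{z+x(\sigma)},
$$
with the right side smoothly cut off in a small disc about $-x(\sigma)$ that misses $Z_{x(\sigma)}$. Its flow $\Phi_\sigma$ consists of diffeomorphisms of $\mathbb C$ that move points by bounded amounts. By (5.2) the flow preserves $W$ outside the disc. Hence it carries $Z_x$, with its triple points $a,b$, onto $Z_{x(\sigma)}$.

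Let $w_\sigma\sim z^2/2$ be the branch of $Q_{x(\sigma)}^{1/2}$ off $\Phi_\sigma(J)$, and let $\mathcal U_\sigma=2\operatorname{Re}\int_a^zw_\sigma\,ds$. As $W$ is preserved, $-w_{\sigma+}dz/(\pi i)$ is the image of $\mu_t$, and so a probability measure. Cauchy's formula gives (2.1) for this measure and $w_\sigma$.

For each $z$, the number $\mathcal U_\sigma(\Phi_\sigma(z))$ is continuous in $\sigma$ and is either always or never zero. Thus $\mathcal U_\sigma=0$ on $\Phi_\sigma(J)$ and $\mathcal U_\sigma\le0$ on $\Phi_\sigma(\Gamma_t)$. Together with $w_{\sigma+}=-w_{\sigma-}$, this says that $\Phi_\sigma(\Gamma_t)$ is an S-curve for the parameter $t(x(\sigma))$. The claim follows from the uniqueness in Theorem 2.1.

The domain $G$ contains a sector at $0$ or at $\infty$, so we can choose $x'$ with $t(x')\in O_{\text{one-cut}}$. Theorem 3.1 then forces $x'\in\Omega$. As $G$ misses $\partial\Omega$, we get $x\in\Omega$.

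### 5.3. The critical graph

Let $t\in O_{\text{two-cut}}$. The four simple zeros of $Q$ are branch points of $w$, so they lie in $J$. Hence $Z=\{\mathcal U=0\}$ is a graph with four vertices of degree three and six ends at infinity. By the maximum principle it has no cycles. A component with $k$ vertices has $k+2$ ends, so $Z$ is connected.

The complement of $Z$ therefore has six components $E_0,\dots,E_5$, where $E_k$ contains the far part of the ray $\arg z=k\pi/3$. The function $\mathcal U$ is positive exactly in the even ones. The tree $Z$ is dual to a triangulation of a hexagon with vertices $0,\dots,5$: zeros of $Q$ correspond to triangles, and bounded edges to diagonals.

Since $\mathcal U$ changes sign across $Z\setminus J$, the edges of $J$ correspond to the diagonals with two even ends. The diagonal $04$ cannot occur, because $J\subset\Gamma_t$ while $E_0$ and $E_4$ lie on the same side of $\Gamma_t$. As $J$ contains all four zeros, both $24$ and $02$ occur. The third diagonal must then be $25$. We label the triangles by
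$$
a_1=234,\qquad b_1=245,\qquad a_2=025,\qquad b_2=012. \tag{5.4}
$$
Along an orthogonal trajectory that leaves a zero into $E_k$, the function $|\mathcal U|$ increases. This trajectory meets no other zero and tends to $e^{k\pi i/3}\infty$. Part (i) is proved.

### 5.4. Dependence on $t$

The function $u=\operatorname{Re}\mathcal Q=\pm\mathcal U/2$ is a single-valued primitive of $\operatorname{Re}(w\,dz)$ on $\mathfrak S$, and it vanishes at the ramification points. So $Q$ is balanced in $O_{\text{two-cut}}$. It is balanced on the boundary by Theorem 3.1 and (5.3). By Lemma 5.1, $K(t)$ is continuous on $\overline O_{\text{two-cut}}$.

An orthogonal trajectory from a simple zero to infinity persists, with its direction, under small changes of $Q$. By (5.4), the labels are therefore continuous in $t$. For the same reason, on the boundary a simple zero joined to $e^{\pi i}\infty$ is the limit of $a_1$, and one joined to $e^{\pi i/3}\infty$ is the limit of $b_2$.

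On $C^b_{\rm birth}$, counting ends shows that $Z$ is still a tree. Both ends of $J$ border $E_2$ and $E_4$, so $b$ is the limit of $b_1$. Likewise $a$ is the limit of $a_2$ on $C^a_{\rm birth}$. By Theorem 3.1 this accounts for all simple zeros, and the remaining endpoints tend to $-x$.

In $O_{\text{two-cut}}$, the constant $K$ solves the two equations $\operatorname{Re}\oint w\,dz=0$ over a homology basis. Their linearization in $K$ is $\operatorname{Re}\big(dK\oint dz/(2w)\big)$. It is invertible because $\mathsf B\notin\mathbb R$. So $K$ and the endpoints are real analytic.

Suppose $\partial K/\partial\bar t=0$ at some point. Differentiating the two equations shows that $\big(\partial_tK-\frac12(z^2-t)\big)dz/w$ has zero periods there. It has no residues, so it equals $df$ for a function $f$ with $f(\mathbf z^*)=-f(\mathbf z)$ whose only poles are simple ones over infinity. Then $f/w$ is an entire function of $z$ that vanishes at infinity. Thus $f=0$, which is absurd. Hence
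$$
\frac{\partial e}{\partial\bar t}=-\frac{\partial K/\partial\bar t}{Q'(e)}\ne0 .
$$
This completes the proof of Theorem 3.2. ∎

## 6. Functions $\mathcal D$, $\mathcal Q$, and $\Theta_n$

From now on, $C$ and the constants implied by $O$ and $\asymp$ are independent of $n$, unless stated otherwise. The definitions and the Sokhotski–Plemelj formula give the following table.

| $f$ | $f_++f_-$ on $J_2$ | $f_++f_-$ on $J_1$ | $f_+-f_-$ on $I$ |
|---|---|---|---|
| $\mathcal Q \pmod{2\pi i}$ | $0$ | $2\pi i\tau$ | $-2\pi i\omega$ |
| $\lambda$ | $0$ | $0$ | $2\pi i\varsigma$ |
| $\mathfrak a$ | $0$ | $1$ | $\mathsf B$ |

All three functions are bounded near the endpoints. From $\theta(v+1)=\theta(v)$ and $\theta(v+\mathsf B)=e^{-\pi i\mathsf B-2\pi iv}\theta(v)$ we get
$$
T_n(v+1)=e^{-2\pi in\tau}T_n(v),\qquad T_n(v+\mathsf B)=e^{2\pi i(n\omega+(n-N)\varsigma)}T_n(v).
$$
All jumps therefore cancel in the Baker–Akhiezer function
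$$
F_n=\tfrac12(1+\rho)\,T_n(\mathfrak a)\,G_n,\qquad G_n=e^{n\mathcal Q+(N-n)\lambda}.
$$
It is meromorphic on $\mathfrak S$ away from the two points at infinity, and it equals $\kappa A\Theta_nG_n$ on sheet $0$. We also have
$$
G_n(\mathbf z^*)=1/G_n(\mathbf z),\qquad \log|G_n|=nu+O\big((1+|z|)^3\big),\qquad G_n\sim g_nz^ne^{-NV/2}\ \text{ at }\infty^{(0)}. \tag{6.1}
$$

Let $d$ be the flat distance on $\mathfrak S=\mathbb C/\Lambda$, and let $\mathbf z_n$ be the point represented by $v_n$. On bounded sets, $|\theta(v-\frac{1+\mathsf B}2)|\asymp\operatorname{dist}(v,\Lambda)$. Since $\mathfrak a$ and $v_n$ are bounded,
$$
|T_n(\mathfrak a(\mathbf z))|\asymp d(\mathbf z,\mathbf z_n)/d(\mathbf z,\mathbf p). \tag{6.2}
$$
We measure all errors against the weight
$$
m_n:=\frac{|F_n|}{d(\cdot,\mathbf z_n)}\asymp m\,|G_n|,\qquad m:=\frac{|1+\rho|}{d(\cdot,\mathbf p)}. \tag{6.3}
$$
The function $m$ does not depend on $n$. It satisfies $m\asymp|\rho|$ near $a_1,a_2$, $m\asymp1/|z|$ near $\infty^{(1)}$, and $m\asymp1$ elsewhere.

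## 7. Asymptotic Analysis

### 7.1. A stable form of Liouville's theorem

**Lemma 7.1.** *Let $d(v)$ be the distance to a given point of $\mathbb C/\Lambda$. Let $H$ be smooth on $\mathbb C/\Lambda$ off a finite set, with $d\cdot|H|$ bounded and $d\cdot|\bar\partial H|\le\delta$. Then $d\cdot|H-c|\le C\delta$ for some $c\in\mathbb C$, where $C$ depends only on $\Lambda$.*

*Proof.* Translate the point to $0$. Let $\Pi$ be a period parallelogram and $\zeta$ the Weierstrass zeta function. Then
$$
H_1(v)=\frac1\pi\iint_\Pi\big(\zeta(v-s)-\zeta(v)\big)\,\bar\partial H(s)\,d^2s
$$
is $\Lambda$-periodic, and $\bar\partial H_1=\bar\partial H$ off the finite set. On bounded sets $|\zeta|\le C/d$, and the triangle inequality gives
$$
\frac1{d(s)\,d(v-s)}\le\frac1{d(v)}\left(\frac1{d(s)}+\frac1{d(v-s)}\right).
$$
As $1/d$ is integrable, $|H_1|\le C\delta/d$. So $H-H_1$ is an elliptic function with at most one pole, which is simple. Such a function is constant. ∎

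### 7.2. Three functions on three domains

Let
$$
R(z)=\frac1{2\pi i}\int_\Gamma\frac{P_n(s)e^{-NV(s)}}{s-z}\,ds .
$$
Its restrictions to the two sides of $\Gamma$ extend to entire functions $R_\pm$ with $R_+-R_-=P_ne^{-NV}$. For fixed $n$, we have $R_\pm=O(z^{-n-1})$ as $z\to\infty$ within bounded distance of the corresponding side. This follows from (1.1) after turning the ends of $\Gamma$ slightly away from that side. Put
$$
y_0=P_ne^{-NV/2},\qquad y_1=-R_+e^{NV/2},\qquad y_2=R_-e^{NV/2},\qquad\text{so that}\quad y_0+y_1+y_2=0 .
$$

Enclose each $J_i$ in a thin lens that avoids $X$. Its two boundary arcs lie in $\{\mathcal U>0\}$ and leave $a_i,b_i$ along orthogonal trajectories. Cut $\mathfrak S$ along these four arcs on sheet $0$ and along $\Gamma\setminus J$ on sheet $1$. Then $u>0$ on all cuts, except at the ramification points.

The surface falls into three domains. Since $\kappa_+=i\kappa_-$ on $J^\circ$, each domain $\mathfrak S_j$ carries a holomorphic square root $\kappa_j$ of $\rho$:

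- $\mathfrak S_0$ is sheet $0$ outside the lenses, and $\kappa_0=\kappa$.
- $\mathfrak S_1$ is sheet $1$ to the left of $\Gamma$, where $\kappa_1=i\kappa$, joined across $J^\circ$ to the right half-lenses of sheet $0$, where $\kappa_1=-\kappa$.
- $\mathfrak S_2$ is sheet $1$ to the right of $\Gamma$, where $\kappa_2=-i\kappa$, joined across $J^\circ$ to the left half-lenses of sheet $0$, where $\kappa_2=-\kappa$.

By inspection, if $\{j,k,l\}=\{0,1,2\}$ and $\mathbf z$ lies on a cut between $\mathfrak S_j$ and $\mathfrak S_k$, then
$$
\kappa_j(\mathbf z)=-\kappa_k(\mathbf z)\qquad\text{and}\qquad\mathbf z^*\in\mathfrak S_l. \tag{7.1}
$$

At a ramification point $e$, define a local coordinate $\xi$ by $\int_e^{\mathbf z}w\,ds=-\frac23\xi^3$. Then $u=-\frac23\operatorname{Re}\xi^3$ and $\xi(\mathbf z^*)=-\xi(\mathbf z)$. Near $e$ the cuts are the rays $\xi^3<0$. So $\mathfrak S_j$ is the sector $|\arg(\xi/\epsilon_j)|<\pi/3$, where $\epsilon_0,\epsilon_1,\epsilon_2$ are the cube roots of unity in some order. Fix $r$ so small that this holds for $|\xi|\le3r$, and that these four discs are disjoint and contain no point over $X\cup X'$.

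We cover $\mathfrak S\setminus\{\infty^{(1)}\}$ by seven open sets. Four are the discs $\mathcal V_e=\{|\xi|<2r\}$. For $j=0,1,2$, let $\mathcal V_j$ be the $\eta$-neighborhood of $\mathfrak S_j$ in the metric $|dz|$, with the discs $|\xi|\le r$ removed. For a small fixed $\eta$:

- $\kappa_j$ continues analytically to $\mathcal V_j$;
- $|\arg(\xi/\epsilon_j)|<2\pi/5$ on $\mathcal V_j\cap\mathcal V_e$;
- $\mathcal V_j\cap\mathcal V_k$ consists of thin strips along the cuts, on which (7.1) holds and $u\ge(1+|z|)^3/C$.

On $\mathcal V_j$ we set $f_j=\kappa_jy_j$.

### 7.3. The functions in the discs

Near $e$, put
$$
Y_j=2\sqrt\pi\,n^{1/6}\epsilon_j\operatorname{Ai}(n^{2/3}\epsilon_j\xi^2),\qquad \widetilde Y_j=-2\sqrt\pi\,n^{-1/6}\epsilon_j^2\operatorname{Ai}'(n^{2/3}\epsilon_j\xi^2).
$$
The connection formula gives $\sum Y_j=\sum\widetilde Y_j=0$, and the Wronskian $Y_0\widetilde Y_1-Y_1\widetilde Y_0$ is a nonzero constant [15, §9.2]. So these two triples form a basis of the triples with sum zero. Hence
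$$
y_j=\alpha Y_j+\widetilde\alpha\,\widetilde Y_j,\qquad j=0,1,2, \tag{7.2}
$$
with $\alpha,\widetilde\alpha$ holomorphic and even in $|\xi|<3r$.

Note that $\epsilon_j\xi^2=(\xi/\epsilon_j)^2$. On $\mathcal V_j\cap\mathcal V_e$, the Airy asymptotics [15, §9.7] therefore give
$$
Y_j=\sigma_je^{-2n\xi^3/3}\big(1+O(n^{-1})\big),\qquad \widetilde Y_j=\xi\sigma_je^{-2n\xi^3/3}\big(1+O(n^{-1})\big), \tag{7.3}
$$
where $\sigma_j=\epsilon_j(\xi/\epsilon_j)^{-1/2}$ with the principal root.

The $\sigma_j$ are square roots of $1/\xi$, and neighboring ones are opposite. For example, on $\arg\xi=\pi/3$ their arguments are $-\pi/6$ and $5\pi/6$. By (7.1), the products $\kappa_j\sigma_j$ therefore form a single meromorphic function $\kappa_e$ on $\mathcal V_e$. Since $\kappa_e^2=\rho/\xi$, we have $|\kappa_e|\asymp m$. On $\mathcal V_e$ we set
$$
f_e=\kappa_e\,(\alpha+\xi\widetilde\alpha)\,e^{-2n\xi^3/3}.
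$$
By (6.1) and (6.3),
$$
|f_e|/m_n\asymp|\alpha+\xi\widetilde\alpha|. \tag{7.4}
$$

### 7.4. The main estimate

Let $i$ and $i'$ range over all seven indices.

**Proposition 7.2.** *For all large $n$ there is $c_n\ne0$ such that $|f_i/c_n-F_n|\le Cm_n/n$ on each $\mathcal V_i$.*

*Proof.* Let
$$
M=\max_i\sup_{\mathcal V_i}|f_i|/m_n .
$$
It is positive because $P_n\not\equiv0$. It is finite by (6.1), (6.3), and (7.4), because $\deg P_n\le n$ and $R_\pm=O(z^{-n-1})$. We need no bound on $M$ in terms of $n$. We claim that, for large $n$,
$$
|f_i-f_{i'}|\le\frac{CM}{n}\,\frac{m_n}{(1+|z|)^2}\qquad\text{on }\mathcal V_i\cap\mathcal V_{i'}. \tag{7.5}
$$

On a strip $\mathcal V_j\cap\mathcal V_k$, (7.1) gives $f_j-f_k=\kappa_j(y_j+y_k)=-\kappa_jy_l$. Hence
$$
|f_j-f_k|(\mathbf z)=|f_l(\mathbf z^*)|\le Mm_n(\mathbf z^*)\le CM(1+|z|)\,|G_n(\mathbf z)|^{-2}m_n(\mathbf z).
$$
By (6.1), $|G_n|^{-2}\le e^{-n(1+|z|)^3/C}$ on the strip, and (7.5) follows.

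In a disc, apply (7.4) at $\xi$ and at $-\xi$. Since $\alpha,\widetilde\alpha$ are even, this gives $|\alpha|+|\xi\widetilde\alpha|\le CM$. Inserting (7.3) into (7.2) now yields (7.5) on $\mathcal V_j\cap\mathcal V_e$. The claim is proved.

Take a smooth partition of unity $\{\chi_i\}$ subordinate to the cover and independent of $n$. Far out in the two unbounded strips, let it be invariant under translation along the strip. In the flat coordinate $v$ we have $dz/dv=-2d_0w$, so $|\bar\partial\chi_i|\le C(1+|z|)^2$.

Put $H=\sum_i\chi_if_i/F_n$. On $\mathcal V_i$, away from $\mathbf z_n$ and infinity,
$$
H-\frac{f_i}{F_n}=\sum_{i'}\chi_{i'}\frac{f_{i'}-f_i}{F_n},\qquad \bar\partial H=\sum_{i'}\bar\partial\chi_{i'}\,\frac{f_{i'}-f_i}{F_n}.
$$
Write $d=d(\cdot,\mathbf z_n)$, so that $|F_n|=d\cdot m_n$. Then $|H|\le M/d$, and by (7.5) both sums are at most $CM/(nd)$ in modulus. Lemma 7.1 provides $c_n$ with
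$$
|f_i-c_nF_n|\le CMm_n/n\qquad\text{on each }\mathcal V_i .
$$
Since $|F_n|\le Cm_n$, it follows that $M\le C|c_n|+CM/n$. For large $n$ this gives $0<M\le 2C|c_n|$, which completes the proof. ∎

### 7.5. Proof of Theorem 4.1

We may assume $\infty\in X$. The lift of $X$ to sheet $0$ lies in $\mathcal V_0$. Dividing the estimate of Proposition 7.2 by $\kappa$ gives
$$
y_0/c_n=\big(A\Theta_n+O(n^{-1})\big)G_n\qquad\text{on }X.
$$

For $s\in X'$, let $\mathbf s_\pm$ be the points over $s$ that are reached on sheet $0$ from the $\pm$ side. Then $\mathbf s_+\in\mathcal V_2$ with $\kappa_2=-\kappa_+$, and $\mathbf s_-\in\mathcal V_1$ with $\kappa_1=-\kappa_-$. At both points $u=0$, so $m_n\asymp1$. Therefore
$$
y_0=-y_2-y_1=\frac{f_2(\mathbf s_+)}{\kappa_+}+\frac{f_1(\mathbf s_-)}{\kappa_-}=c_n\big((A\Theta_nG_n)_++(A\Theta_nG_n)_-+O(n^{-1})\big).
$$
Multiply both formulae by $e^{(N-n)V/2}$. Since $G_ne^{(N-n)V/2}=\mathcal D^{N-n}e^{n\mathcal Q}$ and $|\mathcal D|\asymp1$, this proves (a).

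Letting $z\to\infty$ in (a), we find that the coefficient of $z^n$ in $P_n$ equals $c_ng_n\big(\Theta_n(\infty)+O(n^{-1})\big)$. Let $n\in\mathbb N(t,\varepsilon)$. The point $\mathbf z_n$ is either $\mathbf p$ or a zero of $T_n(\mathfrak a)$, so it stays away from $\infty^{(0)}$. By (6.2), $|\Theta_n(\infty)|$ is bounded below by a positive constant depending on $\varepsilon$.

For large $n$ the coefficient is therefore nonzero. It then equals $1$, and
$$
c_ng_n\Theta_n(\infty)=1+O_\varepsilon(n^{-1}). \tag{7.6}
$$
By (6.3), $A\Theta_n$ is uniformly bounded on $X$, and so are its traces on $X'$. Substituting (7.6) into (a) proves (b). ∎

## 8. Recurrence Coefficients

It remains to prove Theorem 4.2. On a fixed large circle, Proposition 7.2 applied on both sheets gives
$$
P_nR=\frac{ic_n^2}4\Big((\kappa^{-2}-\kappa^2)\,T_n(\mathfrak a)T_n(-\mathfrak a)+O(n^{-1})\Big),\qquad \kappa^{-2}-\kappa^2=\frac{S_1}z+\frac{S_2}{2z^2}+O(z^{-3}).
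$$
By (1.1), $P_nR$ is the Cauchy transform of $P_n^2e^{-NV}$. So $-\oint z^kP_nR\,dz$ is the integral of $z^kP_n^2e^{-NV}$ over the part of $\Gamma$ inside the circle. On the rest of $\Gamma$ we have $|y_0|\le C|c_nG_n|$, so that part contributes $c_n^2$ times an exponentially small amount. Taking $k=0,1$ and using (7.6), we obtain the formulae for $h_n$ and $\beta_n$.

Now replace $P_n$ by $P_{n-1}(\cdot\,;t,N)$, and $F_n$ by $\frac12(1-\rho)\widetilde T_n(\mathfrak a)G_n$. Then $\mathbf p$ becomes $\mathbf p^*$, and $m$ vanishes at $\infty^{(0)}$ instead of $\infty^{(1)}$. This matches $\deg P_{n-1}\le n-1$ and $R_\pm=O(z^{-n})$. So $M$ is again finite, and the proof of Proposition 7.2 is unchanged.

Let $k_n$ be the coefficient of $z^{n-1}$ in $P_{n-1}$, and let $l_n=\int_\Gamma z^{n-1}P_{n-1}e^{-NV}dz$. At the two points at infinity the proposition gives, with some $\widetilde c_n\neq0$,
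$$
\frac{k_n}{\widetilde c_ng_n}=\frac{S_1}4\widetilde T_n(\mathfrak a(\infty))+O(n^{-1}),\qquad \frac{l_ng_n}{2\pi\widetilde c_n}=\widetilde T_n(-\mathfrak a(\infty))+O(n^{-1}).
$$
Abel's theorem for $(1+\rho)/(1-\rho)$ gives $2v_{\mathbf p}\equiv2\mathfrak a(\infty)$ modulo $\Lambda$. Hence $|\widetilde T_n(-\mathfrak a(\infty))|\asymp|\Theta_n(\infty)|$, which is bounded below on $\mathbb N(t,\varepsilon)$. Dividing the two relations gives
$$
\frac1{g_n^2h_{n-1}}=\frac{k_n}{g_n^2l_n}=\frac{S_1}{8\pi}\widetilde\vartheta_n(\infty)+O_\varepsilon(n^{-1}).
$$
Multiplying by the formula for $g_n^2h_n$ gives the one for $\gamma_n^2$. ∎
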